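# Riley's conjecture by quarter turns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riley conjectured, and Gordon proved, that the Riley polynomial of a 2-bridge knot $K$ has at least $|\sigma(K)|/2$ real roots. We give a half-page proof whose only tool is the intermediate value theorem. After the substitution $x=-t^2$, each letter of Riley's word turns a plane vector through an angle that is $0$ at $t=0$ and tends to $\pm\pi/2$ as $t\to\infty$. These signs add up to the signature.

## 1. The theorem and its known proofs

Let $K$ be the 2-bridge knot of type $(p,q)$, with $p,q$ odd and coprime and $0<|q|<p$. Put $N=p-1$ and $e_k=(-1)^{\lfloor kq/p\rfloor}$. The knot group has the presentation [R1, Proposition 1]
$$
\langle a,b\mid wa=bw\rangle,\qquad w=a^{e_1}b^{e_2}\cdots a^{e_{N-1}}b^{e_N}.
$$
The *Riley polynomial* $\lambda(x)$ is the upper left entry of the matrix obtained from $w$ by substituting
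$$
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&0\\x&1\end{pmatrix}. \tag{1}
$$
Its roots are exactly the values of $x$ for which (1) defines a representation of the knot group [R1, Theorem 2].

Up to an overall sign convention, the signature of $K$ is given by the classical formula [Mu, Theorem 9.3.6]
$$
\sigma=e_1+e_2+\dots+e_N. \tag{2}
$$
This formula, which Gordon also quotes, is the only result of knot theory that our proof uses. Note that $\sigma$ is even, because $N$ is.

**Theorem.** *The polynomial $\lambda$ has at least $|\sigma|/2$ distinct negative roots. In particular, it has at least $|\sigma|/2$ distinct real roots.*

**Previous work.** Riley [R2] suggested the bound on real roots on the basis of computations, and Tran [T] proved it for double twist knots. I know of three proofs of the general case.

- Gordon [G] gave the first proof, which is the most elementary of the three. He proves a variant of Sturm's theorem and shows that it applies to the upper left entries of partial products of $w$, with adjusted signs.
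- Dunfield and Rasmussen [DR, Theorem 17.15] deduce the bound from their $SL_2(\mathbb R)$ Casson–Lin invariant and from Riley's theorem that $\lambda$ has simple roots. Their method also gives a version, with multiplicities, for small alternating and Montesinos knots.
- Marché [Ma, §4.3] obtains the bound as an inequality between signatures of trace forms. He identifies $\mathbb Q[x]/(\lambda)$ with a semisimple Frobenius algebra whose bilinear form has signature $\sigma/2$.

**What is new.** The contribution of this note is the proof in Section 2. It uses no Sturm sequence, quadratic form, degree theory or intersection number. It needs neither the simplicity of the roots nor the symmetry $e_k=e_{N+1-k}$, and it applies to any sequence of signs of even length. Section 3 compares it with Gordon's proof. Section 4 records a by-product that is not needed for the theorem.

**Borrowed ideas.** Finding zeros by following an angle is classical, going back to Cauchy and, in oscillation theory, to Prüfer [P]. Passing to a square root of Riley's variable, which puts $a$ and $b$ on an equal footing, is also a known device; see [Ma] and [MY, §2.2].

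## 2. The proof

Put $x=-t^2$ with $t>0$. Conjugation by $\operatorname{diag}(1,t)$ preserves upper left entries and turns the matrices (1) into the shears
$$
A=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\-t&1\end{pmatrix}.
$$
Multiply the row vector $(1,0)$ successively by $A^{e_1},B^{e_2},\dots,B^{e_N}$, writing a vector $(u,v)$ as $u+iv$. This gives nonzero complex numbers $z_0=1,z_1,\dots,z_N$, defined for all $t\ge0$, with $\operatorname{Re}z_N=\lambda(-t^2)$ for $t>0$. Explicitly, if $z_{k-1}=u+iv$, then
$$
z_k=z_{k-1}+ie_kt\cdot
\begin{cases}u&(k\text{ odd}),\\ iv&(k\text{ even}).\end{cases} \tag{3}
$$

A shear has no eigenvalue other than $1$, so $z_k/z_{k-1}$ is never a negative real number. Hence the angle of the $k$-th turn,
$$
\theta_k(t)=\operatorname{Arg}(z_k/z_{k-1})\in(-\pi,\pi),
$$
is continuous on $[0,\infty)$. Clearly $\theta_k(0)=0$.

By induction, $z_k$ is a polynomial in $t$ with leading term $(ie_1t)(ie_2t)\cdots(ie_kt)$. Indeed, the leading term $\pm(it)^{k-1}$ of $z_{k-1}$ belongs to $u$ when $k$ is odd and to $iv$ when $k$ is even, so in both cases (3) multiplies it by $ie_kt$. Therefore $z_k/(tz_{k-1})\to ie_k$ as $t\to\infty$, and so
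$$
\theta_k(t)\to e_k\,\pi/2 .
$$

The sum $\theta=\theta_1+\dots+\theta_N$ is thus a continuous argument of $z_N$ that starts at $0$ and, by (2), tends to $\sigma\pi/2$. There are $|\sigma|/2$ odd multiples of $\pi/2$ strictly between $0$ and $\sigma\pi/2$. By the intermediate value theorem, $\theta$ takes each of them at some $t>0$, and there
$$
\lambda(-t^2)=|z_N|\cos\theta(t)=0 .
$$
Distinct values of $\theta$ occur at distinct $t>0$, so they give distinct negative roots $-t^2$. $\blacksquare$

## 3. Examples and comparison

For the trefoil, the signs are $(+,+)$ and $z_2=1-t^2+it$. The angle $\theta$ runs from $0$ to $\pi$ and equals $\pi/2$ at $t=1$. This gives the root of $\lambda=1+x$.

For the figure-eight knot, the signs are $(+,-,-,+)$ and $z_4=1+t^2+t^4-it^3$. The four quarter turns cancel, and $\lambda=1-x+x^2$ has no real root.

Gordon's proof takes the letters of $w$ in pairs and studies the upper left entries $a_0,\dots,a_{N/2}$ of the partial products. It has four steps.

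1. Prove a Sturm-type inequality, by analysing how the number of sign changes in a sequence of polynomials behaves at each zero of each member [G, Theorem 2.1].
2. Use the recurrences to show that $a_{k-1}a_{k+1}$ is nonzero at each real zero of $a_k$, and to determine its sign there [G, Lemma 3.1].
3. Multiply the $a_k$ by suitable signs so that step 1 applies, and count sign changes at $\pm\infty$ from the leading coefficients.
4. Use the symmetry of $w$ to identify the resulting bound $|e_1+e_3+\dots+e_{N-1}|$ with $|\sigma|/2$.

Of these steps, Section 2 retains only the computation of leading coefficients. The zeros of the intermediate polynomials never have to be examined, because we follow a vector that cannot vanish. The signature appears directly as the sum (2), one quarter turn for each letter.

The location of the roots on the negative axis is not stated in [G]. It can, however, also be extracted from that proof, by counting sign changes at $x=0$.

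## 4. A by-product: what the angle measures

The value of $\theta$ at a root has a topological meaning. To describe it we use two further standard facts [R1]. First, $e_k=e_{N+1-k}$, so the word $w^*$ obtained by writing $w$ backwards is also the word obtained from $w$ by exchanging $a$ and $b$. Second, $\ell=ww^*b^{-2\sigma}$ is a longitude commuting with $b$, where $\sigma$ is the sum (2).

The matrices $A$ and $B$ act on the right on the circle $\mathbb R/2\pi\mathbb Z$ of rays in the plane. Let $\alpha$ and $\beta$ be their unique lifts to homeomorphisms of $\mathbb R$ that have fixed points. Both commute with translation by $\pi$.

**Proposition.** *If $t>0$ and $\theta(t)=m\pi/2$ with $m$ odd, then $a\mapsto\alpha$, $b\mapsto\beta$ defines an action of the knot group on $\mathbb R$ in which $\ell$ has translation number*
$$
\lim_{j\to\infty}(0\cdot\ell^j)/j=m\pi .
$$
*Every odd $m$ strictly between $0$ and $\sigma$ occurs.*

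*Proof.* Since $\lambda(-t^2)=0$, the matrices $A,B$ satisfy the relation $waw^{-1}=b$. The word $waw^{-1}$, evaluated on $\alpha,\beta$, is then a lift of $B$. It is conjugate to $\alpha$, so it has a fixed point and must equal $\beta$. Thus the action is well defined.

The map $\alpha$ fixes $\pi/2+\pi\mathbb Z$ pointwise and $\beta$ fixes $\pi\mathbb Z$ pointwise, so $\alpha^{\pm1}$ and $\beta^{\pm1}$ move every point by less than $\pi$. When we apply $w$ to $0$, the $k$-th letter therefore adds exactly $\theta_k(t)$. Hence $0\cdot w=m\pi/2$.

Conjugation by a quarter turn of the plane exchanges $A$ and $B$. Since $m$ is odd, conjugation by the translation through $m\pi/2$ exchanges $\alpha$ and $\beta$, and hence exchanges the actions of $w$ and $w^*$. So
$$
0\cdot ww^*=(m\pi/2)\cdot w^*=(0\cdot w)+m\pi/2=m\pi .
$$
As $\beta$ fixes $m\pi$, we get $0\cdot\ell=m\pi$. The action commutes with translation by $\pi$, so $0\cdot\ell^j=jm\pi$ for all $j$. The last assertion was proved in Section 2. $\blacksquare$

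Dunfield and Rasmussen [DR] use such longitudinal heights to refine their count of real parabolic representations.
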